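\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large deviations in the quenched central limit theorem]{Large deviations in the quenched central limit theorem for random walks in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk on $\ZZ$ with bounded steps in an environment which is i.i.d.\ in space and time. On the diffusive scale its quenched distribution function converges to a solution of the heat equation. We prove a full sample path large deviation principle around this limit, at speed $\sqrt n$, with the action predicted by macroscopic fluctuation theory. The law of the environment enters only through an explicit constant in the speed. The principle holds if and only if the mean velocity lies almost surely in the convex hull of the support of the jump law. We also prove the large deviation principle for the quenched probability of a half-line, over its whole range of values.
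\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a prediction of Krajenbrink and Le Doussal \cite{KLD} about a particle diffusing on the line in a medium which is renewed independently at each time. In almost every such medium the particle obeys a central limit theorem \cite{BMP,RAS}. Hence the probability $Z_n$, computed in the given medium, of being at time $n$ to the left of a point at distance of order $\sqrt n$ from the mean converges to a Gaussian value. In \cite{KLD} it was argued, by a path integral for a continuum model, that any other value of $Z_n$ has probability $\exp(-\sqrt n\,\Phi)$, where $\Phi$ is found by minimizing the action of macroscopic fluctuation theory \cite{MFT}. The saddle point equations were solved there (see \cite{BSM} for the symmetric case), and the prediction was tested in \cite{HKLD} on the Beta random walk of \cite{BC}.

Rigorous work on these walks has dealt with other regimes. We mention the Gaussian fluctuations on the diffusive scale \cite{FF,BRS,DP}, the convergence to the KPZ equation at distance $n^{3/4}$ \cite{DDP,Par}, and the Tracy--Widom fluctuations of the Beta walk at distance $n$ \cite{BC}. We know of no published proof of the large deviation principle above for any law of the environment.

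Here we prove it for the whole space-time profile of the quenched distribution function, and for environments of arbitrary bounded range. We also determine exactly when it holds. The obstruction is that some environments can drag the edge of the distribution over a distance $\sqrt n$ in $O(\sqrt n)$ steps, at a cost of the same order as that of a diffusive deviation.

The action is the one proposed in \cite{BGL} for the Kipnis--Marchioro--Presutti model, and it carries two difficulties pointed out there. The mobility is quadratic, so that the usual superexponential replacement lemma is not available. The action is not convex, so that mollification does not extend the lower bound from smooth paths to all paths. The closest rigorous result is due to Heydecker \cite{Hey}. For that reversible model he proves the lower bound at smooth positive paths, without a matching upper bound, and he shows that discontinuous paths have finite cost in dimensions $d\ge2$. Our model has in general no reversibility and no explicit invariant measure.

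We use the relative entropy approach to large deviations \cite{DE}, with three further steps. First, we show that a macroscopic mass can concentrate only on a set too small to carry current. This uses a variant of Moser's logarithmic test function \cite{Mos} and the covering argument for removable singularities \cite{HP}. Second, away from that set we identify the collisions of two walkers through a potential kernel. The control of such collisions by martingale differences and increments of a potential kernel comes from the second moment estimates for the Random Average Process in \cite{FF} and, for general bounded range, \cite{FPZ}. A Tanaka formula plays a similar role in \cite{HDCC}. Third, we approximate an arbitrary path of finite action by smooth ones, by cutting out a small set of times and compensating with a translation and a feedback.

Our rate functions are given by variational formulas. We do not prove the closed expression for $\Phi$ in terms of dilogarithms found in \cite{KLD}.

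\subsection{Notation}

Let $\{\omega_{k,x}:k\ge0,\ x\in\ZZ\}$ be i.i.d.\ random probability vectors on $\{0,\dots,R\}$, with joint law $\PP$, and let $\omega$ be a generic one. Given this environment, the walk $X$ has law $P^\omega$ and jumps from $x$ to $x+j$ at time $k$ with probability $\omega_{k,x}(j)$.

Let $\xi,\xi'$ be independent with law $p=\EE\,\omega$, and let $\xi_1,\xi_2$ be two steps drawn independently from the same $\omega$. Set
\[
v=\EE\,\xi,\qquad s^2=\operatorname{Var}\xi,\qquad \theta=\sum_jj\,\omega(j),\qquad\sigma^2=\operatorname{Var}\theta .
\]
We assume throughout that $\sigma^2>0$ and that the differences of points of $\supp p$ generate $\ZZ$. For a walk with bounded steps started from one site, the last assumption and the nonnegativity of the steps can be arranged by an affine change of coordinates. Our condition on the environment is
\begin{equation}\tag{E}
\min\supp\omega\le v\le\max\supp\omega\qquad\text{almost surely.}
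\end{equation}

The potential kernel of $\xi-\xi'$ is
\[
a(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos xt}{1-|\EE\,\ee^{it\xi}|^2}\,dt .
\]
It is even and positive off the origin, and for some constants $c_0$ and $c>0$,
\begin{equation}\label{pot}
\EE\,a(x+\xi-\xi')=a(x)+\one_{x=0},\qquad a(x)=\frac{|x|}{2s^2}+c_0+O(\ee^{-c|x|}).
\end{equation}
The expansion holds because $(1-|\EE\,\ee^{it\xi}|^2)^{-1}-(2s^2(1-\cos t))^{-1}$ is real analytic and periodic. Under (E), $\omega$ is not almost surely a point mass, so we may define\footnote{$\chi$ is the limiting variance $c(1)$ obtained in \cite{FPZ} for the equilibrium surface of the Random Average Process with unit slope.}
\[
\mathfrak A=\EE\,a(\xi_1-\xi_2)>0,\qquad \chi=\frac{\sigma^2}{s^2\,\mathfrak A}.
\]
When $R=1$, (E) says that $0<\omega(1)<1$ almost surely, and $\chi=\operatorname{Var}\omega(1)/\EE[\omega(0)\omega(1)]$. For the Beta$(\alpha,\beta)$ walk, $\chi=1/(\alpha+\beta)$.

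Put $N=s\sqrt n$. The law of $X_0$ is deterministic, has finite support and may depend on $n$. We assume that $E|X_0|=O(N)$ and that $X_0/N$ converges in law, with limiting distribution function $u_0$. The main example is $X_0=0$. Define
\[
u_n(k/n,y)=P^\omega(X_k\le vk+Ny),
\]
interpolated linearly in time. Let $\mathcal M$ be the set of nondecreasing right-continuous functions $\RR\to[0,1]$, with metric $d(f,f')=\int|f-f'|\,\ee^{-|y|}dy$. Convergence in $\mathcal M$ is convergence at the continuity points of the limit. Let $\mathcal C=C([0,1];\mathcal M)$, with the uniform metric, again denoted by $d$.

We write $\|\cdot\|$ for the $L^2$ norm in space-time and $\rho=\partial_yu$. For $u\in\mathcal C$ with $u(0)=u_0$ and $\rho\in L^2$, let
\begin{equation}\label{rate}
I(u)=\inf\Big\{\tfrac12\|g\|^2:\ \partial_tu=\tfrac12\partial_y^2u-g\rho\ \text{ in distributions on }(0,1)\times\RR\Big\},
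\end{equation}
and let $I(u)=\infty$ for all other $u$. A finite infimum is attained, since $g$ is determined on $\{\rho>0\}$. For $b\in\mathcal D:=C_c^\infty((0,1)\times\RR)$, let $w_b$ be the bounded solution of
\[
\partial_tw=\tfrac12\partial_y^2w-b\,\partial_yw,\qquad w(0)=u_0 .
\]
It is the distribution function of a Brownian motion with drift $b$. For $t>0$ it is smooth with $\partial_yw_b>0$, and $I(w_b)\le\frac12\|b\|^2$.

We will change the law of the environment at the finitely many sites which the walk can reach at times $k<2n$. Sums over sites run over these, ordered lexicographically. Write
\[
r_{k,x}=P^\omega(X_k=x),\qquad U_{k,x}=P^\omega(X_k\le x),\qquad z_{k,x}=\Big(\frac kn,\frac{x-vk}N\Big)\in S:=[0,2)\times\RR .
\]
Given a law $\QQ_n$ on these sites, consider the conditional law of $\omega_{k,x}$ given the earlier sites. Let $h_{k,x}$ be its entropy relative to the law of $\omega$, and let $\beta_{k,x}$ be the mean of $\theta-v$ under it. Dropping the indices, define random measures on $S$ by
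\begin{equation}\label{meas}
\mu_n=\frac1N\sum h\,\delta_z,\qquad \nu_n=\frac{s^2\mathfrak A}N\sum r^2\,\delta_z,\qquad J_n=\frac1N\sum\beta r\,\delta_z .
\end{equation}
By the chain rule for entropy, $\EE_{\QQ_n}\mu_n(S)=H(\QQ_n|\PP)/N$.

Finally, suppose that $f$ is bounded, $\sup_t\int|f|\,dy<\infty$, $\partial_yf\in L^2$ and $\partial_tf-\frac12\partial_y^2f=F\in L^1$. Mollification in $y$ shows that, for $\varphi$ of class $C^2$ on the range of $f$ with $\varphi(0)=0$,
\begin{equation}\label{chain}
\frac d{dt}\int\varphi(f)\,dy=-\frac12\int\varphi''(f)(\partial_yf)^2\,dy+\int\varphi'(f)F\,dy .
\end{equation}
The letters $c$ and $C$ denote positive constants, independent of $n$, which may change from line to line.

\subsection{Main results}

Theorem \ref{T1} concerns the whole profile and Theorem \ref{T2} its value at one point. Both are derived from Propositions \ref{P1} and \ref{P2}, stated between them.

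\begin{theorem}\label{T1}
Assume (E). Then $I$ has compact level sets, and $u_n$ satisfies the large deviation principle in $\mathcal C$ with speed $N/\chi$ and rate function $I$. That is, for $\mathsf F$ closed and $\mathsf O$ open,
\[
\limsup_{n\to\infty}\frac\chi N\log\PP(u_n\in\mathsf F)\le-\inf_{\mathsf F}I,\qquad
\liminf_{n\to\infty}\frac\chi N\log\PP(u_n\in\mathsf O)\ge-\inf_{\mathsf O}I .
\]
Conversely, if (E) fails and $X_0=0$, then $u_n$ satisfies no large deviation principle in $\mathcal C$ with speed $\sqrt n$ and a rate function with compact level sets.
\end{theorem}

The first proposition describes the limits of $u_n$ under any change of law with entropy of order $N$. The second is deterministic, and approximates rough paths by smooth ones.

\begin{proposition}\label{P1}
Assume (E). Suppose that $H(\QQ_n|\PP)\le CN$ and that the events $A_n$ satisfy $\QQ_n(A_n)\ge c$, for infinitely many $n$. Then there are a subsequence and environments $\omega^n\in A_n$ along which $u_n\to u$ in $C([0,T];\mathcal M)$ for all $T<2$, the measures \eqref{meas} converge vaguely to finite measures $\mu,\nu,J$, and the following holds.
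\begin{enumerate}
\item[(i)] We have $u(0)=u_0$, $\rho\in L^2(S)$ and $\partial_tu=\frac12\partial_y^2u-J$. Moreover $J=g\rho\,dz$ with $\frac12\|g\|^2\le\chi\,\mu(S)$.
\item[(ii)] Call $z\in S$ \emph{regular} if $u_n(z_n)\to u(z)$ whenever $z_n\to z$. Lebesgue-almost every point is regular, and $\nu=\rho^2dz$ on the set of regular points with $t>0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2}
Let $u\in\mathcal C$ satisfy $u(0)=u_0$, $\rho\in L^2$ and $\partial_tu=\frac12\partial_y^2u-j$ with $j\in L^1$. Let $\delta>0$ and suppose that $\tilde g:=j/(\rho+\delta)\in L^2$. Then for every $\eta>0$ there is $b\in\mathcal D$ such that $\|b-\tilde g\|\le\eta$ and, for all $t\in[0,1]$ and $y\in\RR$,
\[
u(t,y-\eta)-\mathcal E\le w_b(t,y)\le u(t,y+\eta)+\mathcal E,\qquad \mathcal E=\eta+\delta\,(1+17\|b\|^2).
\]
\end{proposition}

Paths of finite action may have atoms at time $1$, so the next result is not a direct case of the contraction principle.

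\begin{theorem}\label{T2}
Assume (E) and fix $y_0\in\RR$. Then $Z_n=P^\omega(X_n\le vn+Ny_0)$ satisfies the large deviation principle in $[0,1]$ with speed $N/\chi$ and rate function
\[
\Phi(\zeta)=\inf\{I(u):\ u(1,y_0-)\le\zeta\le u(1,y_0)\}.
\]
This function does not depend on the law of the environment. It is lower semicontinuous, finite on $(0,1)$, and vanishes only at the value $w_0(1,y_0)$ given by the heat equation.
\end{theorem}

The article is organized as follows. Section \ref{S2} contains the proof of Proposition \ref{P1}. In Section \ref{S3} we deduce from it Corollary \ref{C1}, the lower bound at smooth paths. Section \ref{S4} contains the proof of Proposition \ref{P2}, and Section \ref{S5} its consequence, Corollary \ref{C2}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S6} and \ref{S7}. Appendix \ref{App} supplies a one-site estimate used in Section \ref{S2}.

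\section{Proof of Proposition \ref{P1}}\label{S2}

Let $\Xi$ be a bounded function of $\omega_{k,x}$ and the earlier sites. We write $\bar\Xi$ for its conditional $\QQ_n$-expectation given the earlier sites, and $\Xi^\circ$ for its integral over $\omega_{k,x}$ against the original law. Pinsker's inequality and the entropy inequality give
\begin{equation}\label{ent}
|\bar\Xi-\Xi^\circ|\le2\sqrt h\,\sup_{\omega_{k,x}}|\Xi|,\qquad \lambda\bar\Xi\le h+\log(\ee^{\lambda\Xi})^\circ\quad(\lambda\in\RR).
\end{equation}
In particular $|\beta|\le C\sqrt h$.

\subsection{One and two walkers}

At a site $(k,x)$ put $\alpha=U_{k,x-1}$, $\alpha'=U_{k,x}=\alpha+r$ and $C_j=\omega_{k,x}(0)+\dots+\omega_{k,x}(j)$. For $F:[0,1]\to\RR$ and $0\le j<R$ let
\[
Y^F_{k,x}(j)=F(\alpha+rC_j)-(1-\EE C_j)F(\alpha)-(\EE C_j)F(\alpha'),\qquad Y^F_{k,x}=\sum_{j<R}Y^F_{k,x}(j).
\]
For the identity function, $Y^F=-r(\theta-v)$. For $F\in C^2$, Taylor's formula and \eqref{ent} give
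\begin{equation}\label{Ybd}
|Y^F(j)|\le C\|F\|_{C^2}\,r,\qquad|\bar Y^F(j)|\le C\|F\|_{C^2}(\sqrt h\,r+r^2).
\end{equation}

\begin{lemma}\label{L1}
If $F$ is convex, then
\[
F(U_{k+1,x})\le\sum_jp(j)F(U_{k,x-j})+\sum_{j<R}Y^F_{k,x-j}(j),
\]
with equality when $F$ is affine.
\end{lemma}

\begin{proof}
Let $d_j\le r_{k,x-j}$ be the mass at $x-j$ which jumps beyond $x$, so that $U_{k+1,x}=U_{k,x}-\sum_{j<R}d_j$. Put $l_j=U_{k,x}-\sum_{i<j}d_i\ge U_{k,x-j}$. By convexity,
\begin{align*}
F(l_j-d_j)-F(l_j)&\le F(U_{k,x-j}-d_j)-F(U_{k,x-j})\\
&=Y^F_{k,x-j}(j)+\PP(\xi>j)\big[F(U_{k,x-j-1})-F(U_{k,x-j})\big].
\end{align*}
Summing over $j$ gives the claim.
\end{proof}

For $\Gamma:\ZZ^2\to\RR$ let $\langle\Gamma\rangle_k=\sum_{x,x'}\Gamma(x,x')r_{k,x}r_{k,x'}$ and $\Pi\Gamma(x,x')=\EE\,\Gamma(x+\xi,x'+\xi')$. Let $o(x,x')$ be the oscillation of $\Gamma$ on $(x,x')+\{0,\dots,R\}^2$.

\begin{lemma}\label{L2}
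We have $\langle\Gamma\rangle_{k+1}=\langle\Pi\Gamma\rangle_k+\sum_x\Xi_{k,x}$, where $\Xi_{k,x}$ depends only on $\omega_{k,x}$ and earlier sites, and
\begin{gather*}
\Xi_{k,x}^\circ=r_{k,x}^2\,\EE\big[\Gamma(x+\xi_1,x+\xi_2)-\Gamma(x+\xi,x+\xi')\big],\\
|\Xi_{k,x}|\le r_{k,x}\sum_{x'}r_{k,x'}\big[o(x,x')+o(x',x)\big].
\end{gather*}
\end{lemma}

\begin{proof}
If every $\omega_{k,x}$ is replaced by $p$, then $\langle\Gamma\rangle_{k+1}$ becomes $\langle\Pi\Gamma\rangle_k$. Restore the vectors $\omega_{k,x}$ one at a time from left to right, and let $\Xi_{k,x}$ be the change at $x$. Only pairs with a walker at $x$ are affected, which gives the bound. Pairs with exactly one walker at $x$ contribute linearly in $\omega_{k,x}-p$, so they do not appear in $\Xi^\circ$.
\end{proof}

Take $\Gamma(x,x')=a(x-x')$. Then $\Pi\Gamma=\Gamma+\one_{x=x'}$, $\Xi^\circ=(\mathfrak A-1)r^2$ and $|\Xi|\le Cr$. Since $0\le a(x)\le C|x|$, \eqref{ent} gives
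\[
\mathfrak A\,\EE_{\QQ_n}\sum r^2\le C\,\EE_{\QQ_n}E^\omega|X_{2n}-2vn|+C\,\EE_{\QQ_n}\sum\sqrt h\,r .
\]
Under the joint law of environment and walk, $X_k-vk-\sum_{i<k}\beta_{i,X_i}$ is a martingale with bounded increments. Thus the right side is at most $CN+C\,\EE_{\QQ_n}\sum\sqrt h\,r$. By Young's inequality and the entropy bound,
\begin{equation}\label{apriori}
\EE_{\QQ_n}\nu_n(S)\le C .
\end{equation}

\subsection{Choice of the environments}

If $|\Xi|\le Cr$ at every site, the martingale $N^{-1}\sum(\Xi-\bar\Xi)$ has second moment $O(1/N)$ by \eqref{apriori}. By Doob's inequality its partial sums tend to zero uniformly, in probability. We will use only countably many martingales of this type, all specified in advance.

By a diagonal argument we may therefore choose a subsequence and $\omega^n\in A_n$ along which all these martingales tend to zero uniformly and $\mu_n(S)+\nu_n(S)$ stays bounded. From now on everything is deterministic. Passing to a further subsequence, we may assume that $\mu_n,\nu_n,J_n$ and
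\[
K_n:=\frac1N\sum\sqrt h\,r\,\delta_z
\]
converge vaguely to $\mu,\nu,J,K$, and that the supremum and infimum of $u_n$ over each rational rectangle converge.

Let $u^*(z)$ and $u_*(z)$ be the largest and smallest limit points of $u_n(z_n)$ over all sequences $z_n\to z$. By the last extraction, each is the limit of $u_n(z_n)$ along some sequence $z_n\to z$ with times in $n^{-1}\ZZ$. Both functions are nondecreasing in $y$. The function $u^*$ is upper semicontinuous, and $u_*$ is lower semicontinuous. Set
\[
u=u^*,\qquad D=\{u^*>u_*\}.
\]
The regular points are exactly those outside $D$. We will often use the following form of Fatou's lemma. If positive measures $m_n$ converge vaguely to $m$ and the functions $f_n$ are uniformly bounded, then every vague limit of $f_nm_n$ lies between $f_*m$ and $f^*m$, where $f_*,f^*$ are defined like $u_*,u^*$.

Let $F\in C^2[0,1]$ be convex and let $0\le\phi\in C_c^\infty(S)$. We claim that, uniformly in $0\le k\le l\le2n$,
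\begin{equation}\label{master}
\Big[\int\phi F(u_n)\,dy\Big]_{k/n}^{l/n}\le\int_{k/n}^{l/n}\!\!\int\big(\partial_t\phi+\tfrac12\partial_y^2\phi\big)F(u_n)+\frac1N\sum_{k\le i<l}\sum_x\phi(z_{i,x})\bar Y^F_{i,x}+o(1).
\end{equation}
Indeed, multiply Lemma \ref{L1} at time $i$ by $\phi(z_{i+1,x})/N$ and sum over $x$ and $i$. Taylor's formula gives
\[
\EE\,\phi(z_{i+1,x+\xi})=\big(\phi+n^{-1}(\partial_t\phi+\tfrac12\partial^2_y\phi)\big)(z_{i,x})+O(N^{-3}).
\]
Replacing $Y^F(j)$ by $\bar Y^F(j)$ costs a martingale of the above type. By \eqref{Ybd}, then replacing $\phi(z_{i+1,x+j})$ by $\phi(z_{i,x})$ costs $O(1/N)$. This proves \eqref{master} for a countable dense family of pairs $(F,\phi)$. It extends to all pairs, because for $\phi$ supported in a fixed compact set the displayed terms are bounded by $C\|F\|_{C^2}\|\phi\|_{C^2}$, uniformly in $n$. For affine $F$, \eqref{master} is an equality and $\phi$ may have any sign.

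\subsection{The irregular points}

Condition (E) enters through the next lemma, which is proved in Appendix \ref{App}.

\begin{lemma}\label{L3}
There are $\lambda,c>0$ and a smooth convex decreasing function $\Psi:(0,1]\to[0,\infty)$, with $\Psi(0+)=\infty$ and $\Psi(tt')\le\Psi(t)+\Psi(t')$, such that the following holds at every site. If $F=\Psi\circ\ell$ on $[\alpha,\alpha']$ for some affine $\ell:[\alpha,\alpha']\to(0,1]$, then
\[
\log(\ee^{\lambda Y^F})^\circ\le-c\min(\Delta^2,1),\qquad\Delta:=|F(\alpha')-F(\alpha)|.
\]
\end{lemma}

Let $B_\eps(t_0,y_0)=\{|t-t_0|\le\eps^2,\ |y-y_0|\le\eps\}$. These boxes are the balls of the parabolic metric.

\begin{lemma}\label{L4}
Let $z_0=(t_0,y_0)\in D$. If $t_0=0$, suppose also that $u_0$ is continuous at $y_0$. Then $\mu(B_\eps(z_0))/\eps\to\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $m=u_*(z_0)<M=u^*(z_0)$. For small $\delta>0$ let $L=\Psi(\delta)$ and
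\[
F_1(u)=\Psi\Big(\frac{u-m+\delta}2\Big),\qquad F_2(u)=\Psi\Big(\frac{M-u+\delta}2\Big),\qquad m-\frac\delta2\le u\le M+\frac\delta2 .
\]
Extend these to convex $C^2$ functions on $[0,1]$. If $\delta$ is small enough, then on the indicated range
\begin{equation}\label{Fb}
0\le F_i\le\Psi(\delta/4)\le2L,\qquad\min(F_1,F_2)\le\Psi\big(\tfrac{M-m}4\big)\le L/10 .
\end{equation}
For small $\eps$ and large $n$, the values of $u_n$ on $B_{2\eps}(z_0)$ lie in this range. We suppose that $\mu(B_\eps(z_0))\le\lambda\eps L/20$ and derive a contradiction when $\delta$, and then $\eps$, are small. Since $L\to\infty$ as $\delta\to0$, this proves the lemma.

Choose $0\le\phi(y)\le1$, supported in $|y-y_0|\le\eps$ and equal to $1$ on $\mathsf I=\{|y-y_0|\le0.9\eps\}$, with $|\phi''|\le C\eps^{-2}$. Put $W_i(t)=\int\phi F_i(u_n(t,y))\,dy$. By \eqref{ent} and Lemma \ref{L3}, $\lambda\bar Y^{F_i}\le h-c\min(\Delta^2,1)$ at the sites in the box. Let $t\le t'$ be grid times within $\tau\eps^2$ of $t_0$, where $\tau\le1$. The term with $\phi''$ in \eqref{master} is at most $C\tau\eps L$. Fixing $\tau$ small, independently of $\delta$ and $\eps$, we obtain
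\begin{equation}\label{moser}
W_i(t')+\frac c{\lambda N}\sum_{z_{k,x}\in[t,t')\times\mathsf I}\min(\Delta^2,1)\le W_i(t)+\frac{\eps L}{10}+o(1).
\end{equation}

For $i=1,2$ there are points $(t_i,y_i)\to z_0$, with $t_i$ a grid time, at which $F_i(u_n)\ge L$. Since $F_i(u_n)$ is monotone in $y$, it follows that $W_i(t_i)\ge0.9\eps L-o(1)$. By \eqref{moser},
\begin{equation}\label{Wlow}
W_i(t)\ge0.8\eps L-o(1)\qquad\text{for }i=1,2\text{ and all grid times }t\in[t_0-\tau\eps^2,t_i].
\end{equation}
If $t_0=0$, then \eqref{Fb} and the continuity of $u_0$ at $y_0$ give $\min_iW_i(0)\le0.3\eps L$ for small $\eps$ and large $n$. This contradicts \eqref{Wlow}.

Now let $t_0>0$, and let $t\le\min(t_1,t_2)$ be as in \eqref{Wlow}. The complement of $\mathsf I$ contributes at most $0.4\eps L$ to $W_i(t)$. Hence each of $F_1(u_n(t,\cdot))$ and $F_2(u_n(t,\cdot))$ exceeds $L/5$ somewhere in $\mathsf I$. By \eqref{Fb}, $F_1(u_n(t,\cdot))$ oscillates by at least $L/10$ on $\mathsf I$, which contains at most $2\eps N$ sites. By the Cauchy--Schwarz inequality, the sum of $\min(\Delta^2,1)$ over these sites is at least $\min\{1,L^2/(200\eps N)\}$.

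There are $(1+o(1))\tau\eps^2n$ such times $t$, and $W_1\le4\eps L$. Letting $n\to\infty$ in \eqref{moser}, we find
\[
\frac{c\,\tau\,\eps L^2}{200\lambda s^2}\le5\eps L,
\]
which is false for small $\delta$.
\end{proof}

The measure $\mu$ is finite and $u_0$ has countably many jumps. Lemma \ref{L4} and Vitali's covering lemma therefore give:
\begin{equation}\label{cover}
\text{for every }\eta>0,\ D\text{ is covered by the interiors of boxes }B_{\eps_i}\text{ with }\sum_i\eps_i<\eta .
\end{equation}
In particular the projection of $D$ on the $y$-axis is Lebesgue-null. For $y$ outside it, $u_n(\cdot,y)$ converges locally uniformly on $[0,2)$ to the continuous function $u(\cdot,y)$. By dominated convergence, $u_n\to u$ in $C([0,T];\mathcal M)$ for all $T<2$, and $u(0)=u_0$.

Since $\sum r^2\le CN$, for smooth $\phi$ of compact support we have
\[
\Big|\iint u\,\partial_y\phi\Big|=\lim_n\frac1n\Big|\sum\phi(z)\,r\Big|\le C\|\phi\|.
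\]
Thus $\rho\in L^2(S)$. Taking for $F$ the identity in \eqref{master}, we get
\begin{equation}\label{weak}
\int\phi\,dJ=\int\phi(0,y)u_0(y)\,dy+\iint\big(u\,\partial_t\phi-\tfrac12\rho\,\partial_y\phi\big),
\end{equation}
first for $\phi\in C_c^\infty(S)$ and then for Lipschitz $\phi$ of compact support in $S$.

We claim that
\begin{equation}\label{noJ}
|J|\big(D\cup\{t=0\}\big)=0 .
\end{equation}
Let $D'\subset D$ be compact. Cover it by finitely many of the boxes in \eqref{cover}, each meeting $D'$. Let $\phi_i$ be a standard cutoff equal to $1$ on $B_{\eps_i}$ and supported in $B_{2\eps_i}$, and let $\phi=\max_i\phi_i$. Then
\[
\int\phi(0,y)\,dy+\iint|\partial_t\phi|+\|\partial_y\phi\|^2\le C\eta .
\]
As $\eta\to0$, $\phi\to\one_{D'}$ boundedly, so \eqref{weak} gives $J(D')=0$. By regularity of $J$, $|J|(D)=0$. Next apply \eqref{weak} to $\phi(y)(1-t/\eps)_+$ and let $\eps\to0$. Since $u$ is continuous at time $0$, $J$ does not charge $\{t=0\}$. This proves \eqref{noJ}.

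\subsection{The collision measure}

We now prove (ii). Fix $\eps>0$ and $\phi\in C_c^\infty((0,2)\times\RR)$, both from countable families. The constants below may depend on $\phi$ but not on $\eps$, and $n$ is large given $\eps$. Let $q$ be the uniform law on $\ZZ\cap[-\eps N,\eps N]$, and set
\[
A=a-a*q,\qquad\varpi(x)=\ee^{-c(|x|-\eps N)_+}.
\]
By \eqref{pot},
\begin{gather*}
|A|\le C\eps N\varpi,\qquad|A(x+1)-A(x)|\le C\varpi(x),\qquad\sum_x\varpi(x)\le C\eps N,\\
\EE A(x+\xi-\xi')=A(x)+\one_{x=0}-q(x),\qquad\EE\big[A(\xi_1-\xi_2)-A(\xi-\xi')\big]=\mathfrak A-1+o(1).
\end{gather*}
The last relation uses that $a*q(j)-a*q(0)\to0$ for fixed $j$, because $a$ is even and Lipschitz.

Let $\Gamma_k(x,x')=\phi(z_{k,x})A(x-x')$. The increment $\phi(z_{k+1,x+\xi})-\phi(z_{k,x})$ has size $O(1/N)$ and mean $O(1/n)$. Therefore
\[
(\Pi\Gamma_{k+1}-\Gamma_k)(x,x')=\phi(z_{k,x})\big(\one_{x=x'}-q(x-x')\big)+O\big(\varpi(x-x')/N\big).
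\]
By Young's inequality for convolutions, the error contributes $O(\eps)\sum_xr_{k,x}^2$ to $\langle\Pi\Gamma_{k+1}-\Gamma_k\rangle_k$. Apply Lemma \ref{L2} to $\Gamma_{k+1}$. Using $|A|/N\le C\eps$ and $|x|\varpi(x)/N\le C\eps$, we find
\[
\Xi^\circ=r^2\big[(\mathfrak A-1)\phi(z)+O(\eps)\big],\qquad|\Xi|\le Cr\big[|\phi(z)|\,(\varpi*r_k)(x)+\eps\big].
\]
Sum over $k$. There are no boundary terms, and $N^{-1}\sum(\Xi-\bar\Xi)$ is one of our martingales. With \eqref{ent} we obtain
\begin{equation}\label{repl}
\Big|\int\phi\,d\nu_n-\frac{s^2}N\sum\phi(z)\,r\,(q*r_k)(x)\Big|\le C\eps+\frac CN\sum|\phi(z)|\,(\varpi*r_k)(x)\,\sqrt h\,r+o(1),
\end{equation}
where the constant in front of the last sum does not depend on $\phi$.

For almost every $t$ the function $u(t,\cdot)$ is continuous, so $u_n(\lfloor nt\rfloor/n,\cdot)$ converges to it locally uniformly. Hence the second term on the left of \eqref{repl} tends to $\iint\phi\rho\rho_\eps$, where
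\[
\rho_\eps(t,y)=\frac{u(t,y+\eps)-u(t,y-\eps)}{2\eps}.
\]
Also, $(\varpi*r_k)(x)\le u_n(t,y+2\eps)-u_n(t,y-2\eps)+o(1)$ for $(t,y)=z_{k,x}$. Thus
\[
\Big|\int\phi\,d\nu-\iint\phi\rho\rho_\eps\Big|\le C\eps+C\int|\phi|\,\big[u^*(t,y+2\eps)-u_*(t,y-2\eps)\big]\,dK .
\]
As $\eps\to0$, $\rho_\eps\to\rho$ in $L^2$, and the bracket decreases to $u^*-u_*$. Since $\phi$ ranges over a dense family, $|\nu-\rho^2dz|\le C(u^*-u_*)K$ as measures on $\{t>0\}$. This proves (ii).

It remains to finish (i). For $\kappa\in\RR$, \eqref{ent} gives
\[
\kappa\beta r\le h+\log\EE\,\ee^{\kappa r(\theta-v)}\le h+\tfrac12\kappa^2\sigma^2r^2\ee^{|\kappa|Rr}.
\]
We have $r_{k,x}\to0$ when $z_{k,x}$ tends to a regular point, and $\sigma^2=\chi s^2\mathfrak A$. Together with (ii), this yields
\[
\kappa J\le\mu+\tfrac12\chi\kappa^2\rho^2dz\qquad\text{on }\{t>0\}\setminus D,
\]
and by \eqref{noJ} this set carries $J$. Taking singular parts and letting $\kappa\to\pm\infty$ shows that $J=j\,dz$ for a function $j$. Taking densities and optimizing over rational $\kappa$ gives $j^2\le2\chi\rho^2\,d\mu/dz$. So $j=g\rho$ with $\frac12\|g\|^2\le\chi\,\mu(S)$. \qed

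\section{Corollary of Proposition \ref{P1}}\label{S3}

\begin{corollary}\label{C1}
Assume (E). For $b\in\mathcal D$ and $\eta>0$,
\[
\liminf_{n\to\infty}\frac\chi N\log\PP\big(d(u_n,w_b)<\eta\big)\ge-\frac12\|b\|^2 .
\]
\end{corollary}

\begin{proof}
Write $w=w_b$, continued to times $t\le2$, and put $\bar\rho=\partial_yw$ and $\psi=b/\bar\rho\in\mathcal D$. Choose $\eta_0>0$ with $8\eta_0\sup|\psi|\le1$. Let $\vartheta:\RR\to[0,1]$ be continuous, equal to $1$ on $[-\eta_0,\eta_0]$ and to $0$ outside $[-2\eta_0,2\eta_0]$. Fix $H_0>\|b\|^2/(2\chi)$.

Define $\QQ_n$ site by site, tilting the law of $\omega_{k,x}$ by $\ee^{\kappa_{k,x}\theta}$ with
\[
\kappa_{k,x}=\chi^{-1}\psi(z_{k,x})\,\vartheta\big(U_{k,x}-w(z_{k,x})\big)\,r_{k,x}\,\one_{k<k_n}.
\]
Here $k_n$ is the first $k$ such that $\sum_{i<k}\sum_xh_{i,x}>H_0N$, and $k_n=2n$ if there is none. Then
\[
\beta=\sigma^2\kappa\,(1+O(r)),\qquad h=\tfrac12\sigma^2\kappa^2(1+O(r)).
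\]
Each time step adds $O(1)$ to $\sum h$, so $H(\QQ_n|\PP)\le H_0N+C$. In terms of the measures \eqref{meas},
\begin{equation}\label{tilt}
J_n=\psi\vartheta\,(1+O(r))\one_{k<k_n}\nu_n,\qquad\mu_n=\frac{\psi^2\vartheta^2}{2\chi}(1+O(r))\one_{k<k_n}\nu_n .
\end{equation}

We claim that $\QQ_n(d(u_n,w)\ge\eta)\to0$. If not, apply Proposition \ref{P1} to these events. We may also assume that $k_n/n\to T$ along the chosen environments. Put $f=u-w$. By \eqref{tilt} and both parts of the proposition, $J=\psi\,\vartheta(f)\rho^2dz$ on $\{t<T\}$. So on this set
\[
\partial_tf=\tfrac12\partial_y^2f-\psi\big(\vartheta(f)\rho^2-\bar\rho^2\big),\qquad f(0)=0 .
\]
The source is integrable, so Duhamel's formula gives $\sup_t\int|f|\,dy<\infty$ and \eqref{chain} applies. Now
\[
\vartheta\rho^2-\bar\rho^2=\vartheta\big((\partial_yf)^2+2\bar\rho\,\partial_yf\big)-(1-\vartheta)\bar\rho^2,\qquad|f|\vartheta\le2\eta_0,\qquad1-\vartheta\le|f|/\eta_0,
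\]
and $\bar\rho$ is bounded on $\supp\psi$. Hence
\[
\frac d{dt}\int f^2\le-\frac12\int(\partial_yf)^2+C\int|f\,\partial_yf|+C\int f^2\le C\int f^2 ,
\]
and $u=w$ up to time $T$.

The function $w(t,\cdot)$ is continuous for $t>0$, and $u_n(t,\cdot)$ is monotone. So every point of $S$ with $0<t\le T$ is regular. The measure $\mu$ is carried by $\supp\psi\cap\{t\le T\}$, so \eqref{tilt} and Proposition \ref{P1}(ii) give
\[
\lim_n\mu_n(S)=\mu(S)\le\frac1{2\chi}\iint\psi^2\bar\rho^2=\frac{\|b\|^2}{2\chi}<H_0 .
\]
Thus $k_n=2n$ for large $n$, and $u=w$ on $[0,1]$. This contradicts $d(u,w)\ge\eta$ and proves the claim.

Finally, $\log\PP(A)\ge-(H(\QQ_n|\PP)+\log2)/\QQ_n(A)$ for every event $A$. Apply this to $A=\{d(u_n,w)<\eta\}$, and let $H_0$ decrease to $\|b\|^2/(2\chi)$.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{S4}

Put $\tilde u=u+\delta y$ and $\tilde\rho=\rho+\delta$, so that $\partial_t\tilde u=\frac12\partial_y^2\tilde u-\tilde g\tilde\rho$. For smooth solutions the following lemma is the usual entropy dissipation estimate; see \cite{Hey}. We need it for weak solutions.

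\begin{lemma}\label{L5}
$\partial_y\log\tilde\rho\in L^2((0,1)\times\RR)$.
\end{lemma}

\begin{proof}
For $l>0$ let
\[
M_+=\tilde u(t,y+l)-\tilde u(t,y),\qquad M_-=\tilde u(t,y)-\tilde u(t,y-l),\qquad\ell_\pm=\partial_y\log M_\pm .
\]
Then $M_\pm\ge\delta l$ and $\|\ell_+\|=\|\ell_-\|\le2\|\rho\|/(\delta l)$. Moreover $\int(M_+-\delta l)\,dy\le l$, so that $0\le\int\log(M_+/\delta l)\,dy\le1/\delta$. Apply \eqref{chain} to $f=M_+-\delta l$ and $\varphi(f)=\log(1+f/\delta l)$. This gives
\begin{equation}\label{entM}
\frac12\|\ell_+\|^2\le\frac1\delta+\iint|\tilde g|\,\tilde\rho\,\Big|\frac1{M_+}-\frac1{M_-}\Big| .
\end{equation}

We average over $l$. Fix $\phi\in C_c^\infty(1,2)$ with $\int\phi^2=1$, put $W(l)=\eps^{-1}\phi(l/\eps)^2$, and write $[\,\cdot\,]=\int\cdot\;W\,dl$. Note that $\int W'^2/W\le C\eps^{-2}$. For almost every $(t,y)$ we have, as functions of $l$,
\[
\tilde\rho(t,y)/M_\pm=\partial_l\log M_\pm\mp\ell_\pm .
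\]
Let $A_\pm^2=[\tilde\rho^2/M_\pm^2]$. Multiply this identity by $\tilde\rho/M_\pm$ and integrate by parts in $l$, using that $\tilde\rho(t,y)$ does not depend on $l$. We get
\[
A_\pm^2=\int W'\frac{\tilde\rho}{M_\pm}\,dl\mp\Big[\frac{\tilde\rho}{M_\pm}\,\ell_\pm\Big],\qquad\text{whence}\qquad A_\pm\le\frac C\eps+[\ell_\pm^2]^{1/2}.
\]

Set $\Theta=\log(M_+/M_-)=\int_{y-l}^y\ell_+$, so that $\|\Theta\|\le l\,\|\ell_+\|$. Since
\[
|M_+^{-1}-M_-^{-1}|\le(M_+^{-1}+M_-^{-1})\min(1,|\Theta|),
\]
the Cauchy--Schwarz inequality in $l$ yields
\[
\Big[\tilde\rho\,\Big|\frac1{M_+}-\frac1{M_-}\Big|\Big]\le(A_++A_-)\min\big(1,[\Theta^2]^{1/2}\big)\le\frac C\eps[\Theta^2]^{1/2}+[\ell_+^2]^{1/2}+[\ell_-^2]^{1/2}.
\]
The $L^2$ norm of the right side is at most $CG_\eps$, where $G_\eps^2=[\,\|\ell_+\|^2\,]<\infty$. Averaging \eqref{entM}, we obtain $\frac12G_\eps^2\le\delta^{-1}+C\|\tilde g\|G_\eps$. So $G_\eps$ is bounded uniformly in $\eps$, and $\|\ell_+\|$ is bounded along some sequence $l\to0$. Since $\log(M_+/l)\to\log\tilde\rho$ in $L^2_{\rm loc}$, the lemma follows.
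\end{proof}

\subsection{Two barriers}

By Lemma \ref{L5}, the function
\[
\Lambda(t)=\int\big[\tilde g^2+(\partial_y\log\tilde\rho)^2\big]dy
\]
is integrable on $(0,1)$. For small $\eps>0$ put $\Lambda_\eps=\max(\Lambda,1/\eps)$ and
\[
\hat u(t,y)=\frac1\eps\int_y^{y+\eps}\tilde u,\qquad G(t,y)=\int_y^{y+\eps}\tilde g\tilde\rho\,\Big/\int_y^{y+\eps}\tilde\rho .
\]
Then $\partial_t\hat u=\frac12\partial_y^2\hat u-G\,\partial_y\hat u$.

On an interval of length $1/\Lambda_\eps\le\eps$, $\log\tilde\rho$ varies by at most $1$. Hence $\max_{[y,y+\eps]}\tilde\rho\le\ee\,\Lambda_\eps\int_y^{y+\eps}\tilde\rho$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{G}
G^2\le\ee\,\Lambda_\eps\int_y^{y+\eps}\tilde g^2,\qquad|G|\le2\Lambda_\eps .
\end{equation}
We remove the times in $B=[0,\eps^2]\cup\{\Lambda>1/\eps\}$, and define
\[
\gamma(t)=\eps+2\int_{B\cap[0,t]}\Lambda_\eps,\qquad\hat u^\pm(t,y)=\hat u(t,y\pm\gamma(t)),\qquad b^\pm(t,y)=G(t,y\pm\gamma(t))\,\one_{t\notin B}.
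\]
Since $\Lambda$ is integrable, $\gamma(1)\to0$ as $\eps\to0$. For $t\in B$ we have $\gamma'\ge|G|$ by \eqref{G}, and always $\partial_y\hat u\ge0$. Therefore
\begin{equation}\label{bar}
\partial_t\hat u^+\ge\tfrac12\partial_y^2\hat u^+-b^+\partial_y\hat u^+,\qquad\partial_t\hat u^-\le\tfrac12\partial_y^2\hat u^--b^-\partial_y\hat u^- .
\end{equation}
Also $\hat u^-\le\hat u\le\hat u^+$ and $\hat u^-(0)\le\tilde u(0)\le\hat u^+(0)$.

We have $|b^\pm|\le2/\eps$. As $\eps\to0$, $G\one_{t\notin B}\to\tilde g$ almost everywhere. By \eqref{G}, its square is dominated by $\ee\,\eps^{-1}\int_y^{y+\eps}\tilde g^2$, which converges in $L^1$. So the convergence holds in $L^2$. By continuity of translations, $b^\pm\to\tilde g$ in $L^2$ as well.

\subsection{One drift for both barriers}

Fix $\eps$, and call $b\in L^2$ admissible if $|b|\le2/\eps$ and $b=0$ for $t\le\eps^2$. For such $b$, let $\tilde w_b$ be the solution, given by Duhamel's formula, of
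\[
\partial_t\tilde w=\tfrac12\partial_y^2\tilde w-b\,\partial_y\tilde w,\qquad\tilde w(0)=u_0+\delta y .
\]
Duhamel's formula and Gronwall's lemma show that $\tilde w_b-\delta y$ is bounded and that, on $[\eps^2,1]\times\RR$, $\tilde w_b$ is Lipschitz in $y$ and $\frac12$-H\"older in $t$. These bounds are uniform over admissible $b$. The energy estimate gives $\sup_t\int(\tilde w_b-\tilde w_{b'})^2dy\le C_\eps\|b-b'\|^2$. With the Lipschitz bound, this shows that $\tilde w_b$ depends continuously on $b\in L^2$ in the uniform norm. The function $\hat u$ is also uniformly continuous, since it is Lipschitz in $y$ and its source term is bounded by $\eps^{-1}\int|j|\,dy\in L^1(0,1)$.

Let $\eta'>0$. Divide $[\eps^2,1]$ into intervals so short that, for every admissible $b$ and every $y$, $\tilde w_b-\hat u$ varies by less than $\eta'$ on each of them. We define $b$ successively on these intervals. We take $b=b^+$ at those $y$ where $\tilde w_b\ge\hat u$ at the start of the interval, and $b=b^-$ at the other $y$. Then $b$ is admissible, $\|b-\tilde g\|\le\|b^+-\tilde g\|+\|b^--\tilde g\|$, and
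\[
b=b^+\ \text{ wherever }\tilde w_b>\hat u+\eta',\qquad b=b^-\ \text{ wherever }\tilde w_b<\hat u-\eta' .
\]

The function $f=\tilde w_b-\hat u^+-\eta'$ is bounded, and $f(0)\le0$. By \eqref{bar}, the locally integrable function $\partial_tf-\frac12\partial_y^2f$ is at most $-b^+\partial_yf$ on $\{f>0\}$. Testing with $f_+\ee^{-|y|}$, after mollification, gives
\[
\frac d{dt}\int f_+^2\ee^{-|y|}dy\le C_\eps\int f_+^2\ee^{-|y|}dy .
\]
So $f\le0$. In the same way $\tilde w_b\ge\hat u^--\eta'$.

Now replace $b$ by an admissible element of $\mathcal D$ which is close enough to it in $L^2$. Since $\tilde u(t,y)\le\hat u(t,y)\le\tilde u(t,y+\eps)$, we arrive at
\begin{equation}\label{sand}
\tilde u(t,y-\gamma(1))-2\eta'\le\tilde w_b(t,y)\le\tilde u(t,y+2\gamma(1))+2\eta' .
\end{equation}

\subsection{Removing the linear part}

By linearity, $\tilde w_b=w_b+\delta(y+f)$, where now
\[
\partial_tf=\tfrac12\partial_y^2f-b\,(1+\partial_yf),\qquad f(0)=0 .
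\]
The maximum principle gives $\partial_yf\ge-1$. With $m=\sup|f|<\infty$,
\[
\frac d{dt}\int f^2=-\int(\partial_yf)^2-2\int bf(1+\partial_yf)\le\int f^2+(1+m^2)\int b^2 .
\]
Hence $\int f^2dy\le\ee\,(1+m^2)\|b\|^2$ at all times. On the other hand, $\partial_yf\ge-1$ implies $\int f^2dy\ge\frac13\sup_y|f|^3$. So $m^3\le3\ee\,(1+m^2)\|b\|^2$, which gives $m\le1+17\|b\|^2$.

Subtract $\delta(y+f)$ in \eqref{sand}. Choosing $\eps$ and $\eta'$ small enough completes the proof. \qed

\section{Corollary of Proposition \ref{P2}}\label{S5}

\begin{corollary}\label{C2}
Let $I(u)<\infty$ and $\eta>0$.
\begin{enumerate}
\item[(i)] There is $b\in\mathcal D$ with $\frac12\|b\|^2\le I(u)+\eta$ and $d(w_b,u)\le\eta$.
\item[(ii)] If $u(1,y_0-)\le\zeta\le u(1,y_0)$, there is $b\in\mathcal D$ with $\frac12\|b\|^2\le I(u)+\eta$ and $|w_b(1,y_0)-\zeta|\le\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
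Let $g$ attain the infimum in \eqref{rate}. For (i), apply Proposition \ref{P2} with $j=g\rho$, for which $\|\tilde g\|\le\|g\|$. Take both parameters of the proposition small, and note that $\int[u(t,y+\eta')-u(t,y-\eta')]\,dy\le2\eta'$ for every $\eta'>0$.

For (ii), consider $u^\pm(t,y)=u(t,y\mp\delta t)$. These paths satisfy the hypotheses of Proposition \ref{P2}, with $j$ equal to the corresponding translate of $(g\pm\delta)\rho$. Since $\iint\rho\le1$, we have $\|\rho/(\rho+\delta)\|^2\le1/\delta$, and so $\|\tilde g\|\le\|g\|+\sqrt\delta$. Apply the proposition with $\delta/2$ in place of $\eta$. We obtain $b_\pm\in\mathcal D$ with $\|b_\pm\|\le\|g\|+\sqrt\delta+\delta/2$ and
\begin{align*}
w_{b_+}(1,y_0)&\le u(1,y_0-\delta/2)+C\delta\le\zeta+C\delta,\\
w_{b_-}(1,y_0)&\ge u(1,y_0+\delta/2)-C\delta\ge\zeta-C\delta .
\end{align*}
Along the segment from $b_+$ to $b_-$ the same bound on the norm holds, and $w_b(1,y_0)$ varies continuously. So at some point of the segment it is within $C\delta$ of $\zeta$. Take $\delta$ small.
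\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Assume (E). The lower bound follows from Corollaries \ref{C1} and \ref{C2}(i). For the rest we use the following statement.

\medskip
\noindent$(*)$ \emph{Let $\mathsf F_n\subset\mathcal C$ be Borel sets with $\limsup\big(-\frac\chi N\log\PP(u_n\in\mathsf F_n)\big)\le L<\infty$ along a sequence of integers $n$. Then for each $\eta>0$ there are environments with $u_n\in\mathsf F_n$ such that $u_n$ converges along a subsequence to some $u$ with $I(u)\le L+\eta$.}
\medskip

To prove it, let $\QQ_n=\PP(\,\cdot\mid u_n\in\mathsf F_n)$. Then $H(\QQ_n|\PP)=-\log\PP(u_n\in\mathsf F_n)$. By Markov's inequality, the events
\[
A_n=\{u_n\in\mathsf F_n,\ \chi\,\mu_n(S)\le L+\eta\}
\]
have $\QQ_n$-probability bounded away from zero for large $n$. Proposition \ref{P1}(i) now gives $(*)$.

Taking $\mathsf F_n=\mathsf F$ in $(*)$ gives the upper bound for a closed set $\mathsf F$.

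Next let $u^i\in\mathcal C$ satisfy $I(u^i)\le L$. By the lower bound there are $n_1<n_2<\cdots$ such that, for $n=n_i$,
\[
-\frac\chi N\log\PP\big(d(u_n,u^i)<1/i\big)\le L+1/i .
\]
By $(*)$, for each $\eta>0$ a subsequence of $(u^i)$ converges to some $u$ with $I(u)\le L+\eta$. Thus $\{I\le L\}$ is relatively compact. Applied to a convergent sequence, the same argument shows that it is closed.

Finally, suppose that (E) fails and $X_0=0$. After the reflection $j\mapsto R-j$ if necessary, there is an integer $j_1>v$ such that $c_1:=\PP(\min\supp\omega\ge j_1)>0$. Consider the event that $\min\supp\omega_{k,x}\ge j_1$ whenever $k<\lceil N\rceil$ and $j_1k\le x<j_1(k+1)$. Its probability is at least $c_1^{R\lceil N\rceil}$.

On this event, induction gives $P^\omega(X_k\ge j_1k)=1$ for $k\le\lceil N\rceil$. At the time $t_n=\lceil N\rceil/n\to0$ we therefore have $u_n(t_n,y)=0$ for $y<j_1-v$. So $d(u_n(t_n),u_n(0))\ge c_2$ for a constant $c_2>0$. The closed sets
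\[
\mathsf F_\tau=\Big\{f\in\mathcal C:\ \max_{t\le\tau}d(f(t),f(0))\ge c_2\Big\}
\]
thus satisfy $\liminf_nN^{-1}\log\PP(u_n\in\mathsf F_\tau)\ge R\log c_1$ for every $\tau>0$. But they decrease to the empty set as $\tau\to0$, so the infimum over $\mathsf F_\tau$ of any function with compact level sets tends to infinity. The upper bound must therefore fail. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

The set of pairs $(u,\zeta)$ with $u(1,y_0-)\le\zeta\le u(1,y_0)$ is closed in $\mathcal C\times[0,1]$. Since $I$ has compact level sets, $\Phi$ is lower semicontinuous and the infimum defining it is attained when finite.

For a closed set $\mathsf F\subset[0,1]$, apply $(*)$ to $\{f:f(1,y_0)\in\mathsf F\}$. Along a further subsequence $Z_n\to\zeta\in\mathsf F$, and the pair $(u,\zeta)$ belongs to the closed set above. This gives the upper bound.

For the lower bound, let $\Phi(\zeta)<\infty$ and choose $b$ as in Corollary \ref{C2}(ii). Since $w_b(1,\cdot)$ is continuous and $u_n(1,\cdot)$ is monotone, $Z_n$ is close to $w_b(1,y_0)$ whenever $d(u_n,w_b)$ is small. Corollary \ref{C1} concludes.

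We have $I(u)=0$ only for $u=w_0$, which identifies the zero of $\Phi$. Taking $b$ equal to a large positive or negative constant on most of a large rectangle makes $w_b(1,y_0)$ arbitrarily close to $0$ or to $1$. By continuity in $b$, every value in $(0,1)$ is attained. Hence $\Phi$ is finite on $(0,1)$. \qed

\appendix

\section{Finishing the proof of Proposition \ref{P1}}\label{App}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $\omega_{\min}$ be the smallest nonzero entry of $\omega$. Choose $t_i\downarrow0$ in $(0,1)$ with $\PP(\omega_{\min}<t_i)\le4^{-i}$, and $\gamma_i\in(0,1]$ with $t_i^{\gamma_i}\ge1/2$. Put
\[
f(t)=\sum_{i\ge1}2^{-i}t^{\gamma_i},\qquad\Psi=-\log f .
\]
The function $f$ is smooth, increasing and concave on $(0,1]$, with $f(0+)=0$ and $f(1)=1$. So $\Psi$ is convex and decreasing, and $\Psi(0+)=\infty$. Both $t^\gamma$ and $(t')^\gamma$ decrease with $\gamma$, so Chebyshev's association inequality gives $f(tt')\ge f(t)f(t')$. Since $f\ge2^{-i-1}$ on $[t_i,1]$, we also have
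\begin{equation}\label{expmom}
\EE\,\ee^{\Psi(\omega_{\min})}<\infty .
\end{equation}

The reflection $j\mapsto R-j$ preserves (E) and exchanges the cases of increasing and decreasing $\ell$. We may therefore assume that $t:=\ell(\alpha)\le t':=\ell(\alpha')$. Since $\sum_{j<R}(1-\EE C_j)=v$,
\[
Y^F=\sum_{j<R}V_j-v\Delta,\qquad V_j:=\Psi\big((1-C_j)t+C_jt'\big)-\Psi(t')\in[0,\Delta].
\]
In particular $|Y^F|\le R\Delta$.

We first treat large $\Delta$. Let $j_-=\min\supp\omega$. For $j\ge j_-$ we have $C_j\ge\omega_{\min}$, so $V_j\le\Psi(C_jt')-\Psi(t')\le\Psi(\omega_{\min})$. Hence
\[
Y^F\le R\,\Psi(\omega_{\min})-(v-j_-)\Delta .
\]
By (E), $v-j_-\ge0$. Its mean $\EE(\theta-j_-)$ is positive, because $\omega$ is not almost surely a point mass. Choose $\Delta_0\ge1$ so large that $Y':=R\,\Psi(\omega_{\min})-(v-j_-)\Delta_0$ has negative mean. By \eqref{expmom}, $\log\EE\,\ee^{\lambda Y'}<0$ for all small $\lambda>0$. Since $Y^F\le Y'$ when $\Delta\ge\Delta_0$, this settles that case.

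Now let $\Delta\le\Delta_0$. By concavity of $f$,
\[
V_j\le-\log\big(C_j+(1-C_j)\ee^{-\Delta}\big)\le(1-C_j)\Delta-\frac{C_j(1-C_j)}{2\ee}\min(\Delta^2,1).
\]
The second inequality holds because $(1-C_j)\Delta+\log(C_j+(1-C_j)\ee^{-\Delta})$ vanishes at $\Delta=0$ together with its derivative, and has second derivative at least $C_j(1-C_j)\ee^{-\Delta}$. Again because $\omega$ is not almost surely a point mass, $\sum_j\EE\,C_j(1-C_j)>0$. It follows that $(Y^F)^\circ\le-c\Delta^2/\Delta_0^2$. Hoeffding's lemma then gives
\[
\log(\ee^{\lambda Y^F})^\circ\le\Big(-\frac{c\lambda}{\Delta_0^2}+\frac{\lambda^2R^2}2\Big)\Delta^2 ,
\]
and the coefficient is negative for small $\lambda>0$.
\end{proof}

\end{document}
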